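\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mcnc}{\textsf{MCNC}}
\newcommand{\ssnc}{\textsf{SSNC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\acc}{\operatorname{acc}}

\title{Hallucinate Twice: Tight Bounds for Node-Capacitated Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In node-capacitated network design, the nodes of an undirected graph have arbitrary costs and a common capacity. We seek a cheapest set of nodes through which given demands can be routed together. We give a randomized polynomial-time algorithm that exceeds the optimal cost by a factor $O(\log n)$ and the capacities by a factor $O(\log n/\log\log n)$. The previous bounds, due to Krishnaswamy, Nagarajan, Pruhs and Stein, were $O(\log^4 n)$ and $O(\log^{10}n)$.

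Both factors are optimal up to constants. The cost factor is forced by set cover. We prove that the capacity violation is necessary for every poly-logarithmic cost factor, even for splittable routings, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$. For single-sink demands we obtain cost factor $O(\log n)$ with constant capacity violation. These results also improve the known ratios for energy-efficient routing with node costs.
\end{abstract}

\section{Introduction}
A network with capacities is subject to two opposing pressures. Sharing nodes among many demands saves cost, while the capacities force demands apart. This paper determines, up to constant factors, how well the two can be balanced in polynomial time when the capacities are uniform and sit on the nodes.

An instance of \emph{multicommodity node-capacitated network design} (\mcnc) consists of an undirected graph $G=(V,E)$ on $n$ nodes, costs $c_v\ge0$, a capacity $q$, and $k$ requests $(s_i,t_i,d_i)$ with $0<d_i\le q$. A solution buys a set $U\subseteq V$ and assigns to each request an $s_i$--$t_i$ path in $G[U]$. The \emph{load} of a node is the total demand of the paths containing it. The \emph{congestion} is the largest load divided by $q$. A $(\beta,\gamma)$ bicriteria approximation has congestion at most $\gamma$, and costs at most $\beta$ times the cheapest solution of congestion one.

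Krishnaswamy, Nagarajan, Pruhs and Stein~\cite{KNPS} gave an $(O(\log^2n\log^2k),\,O(\log^6n\log^4k))$ bicriteria approximation. To our knowledge this is the best published guarantee. They asked whether the gap to the logarithmic hardness of node-weighted Steiner tree can be closed.

Their motivation was \emph{node-cost energy-efficient routing}. There, each request needs a path, and a node $v$ with load $x>0$ costs $c_v(\sigma+x^\alpha)$, where $\alpha>1$ is a constant. Idle nodes cost nothing.

\medskip\noindent\emph{Preliminary simplifications.}
We scale so that $q=1$. As in~\cite{KNPS}, attaching zero-cost leaves makes the $2k$ \emph{terminals} $s_i,t_i$ distinct, so $n\ge2k$.

\medskip\noindent\emph{Single-sink node-capacitated network design} (\ssnc).
In this variant all requests end at one node $t$, which has zero cost and unlimited capacity. The guarantee of~\cite{KNPS} for it is $(O(\log^2n),O(\log^3n))$.

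\subsection{Our Results and Techniques}
Our algorithms are randomized and run in polynomial time. They round a linear program, so the guarantees also hold against the best splittable solution. The main result is the following.

\begin{theorem}\label{thm:multi}
\mcnc{} has an $\big(O(\log n),\,O(\log n/\log\log n)\big)$ bicriteria approximation algorithm. More generally, for any $K$ with $\max\{k,16\}\le K\le n$, it has an $\big(O(\log K),\,O(\log n/\log\log K)\big)$ bicriteria approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:single}
\ssnc{} has an $(O(\log n),O(1))$ bicriteria approximation algorithm. More generally, for $K$ as above, it has an $(O(\log K),O(\log n/\log K))$ bicriteria approximation algorithm.
\end{theorem}

When $q$ exceeds the total demand, both problems contain node-weighted Steiner tree and hence set cover~\cite{KR}. So a cost factor $\Omega(\log n)$ is necessary at any congestion, unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{DS}. For the congestion, the lower bound noted in~\cite{KNPS} is $\Omega(\log\log n/\log\log\log n)$, from~\cite{AZ}. We raise it to match Theorem~\ref{thm:multi}.

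\begin{theorem}\label{thm:hard}
For every constant $c\ge1$ there is an $\epsilon>0$ such that \mcnc{} has no $(\log^cn,\ \epsilon\log n/\log\log n)$ bicriteria approximation algorithm, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$. This holds even if the algorithm may split flows.
\end{theorem}

The algorithms have two stages. The first stage (\S\ref{sec:res}) makes no attempt to route. It buys a \emph{resilient} subgraph: for $K=n$, deleting any $w$ nodes disconnects only $O(w)$ demand. We cluster the terminals under one potential function and link the clusters sparsely. We then buy a random sample of fractional paths, a step called \emph{hallucination} in~\cite{AIK,KNPS}. No demand is dropped, so there is no outer recursion. For a single sink, resilience already gives the routing (\S\ref{sec:single}).

For general demands, passing from cuts to flows would lose the logarithmic flow-cut gap~\cite{LLR}. The second stage (\S\ref{sec:multi}) does better by hallucinating again. We show that a resilient subgraph can be treated as a collection of paths. We then prove that a path, together with a random sample of the demands on it, routes all those demands with congestion $O(\log K/\log\log K)$.

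A $(\beta,\gamma)$ approximation gives an $O(\beta\gamma^\alpha)$-approximation for energy-efficient routing, by the reduction in~\cite[Theorem~1]{KNPS}, which follows~\cite{AAZ}. The proof there assumes $\gamma\ge\log n$ only to compute paths inside $U$, and our algorithms output the paths. The ratios $O(\log^{10\alpha+4}n)$ and $O(\log^{3\alpha+2}n)$ of~\cite{KNPS} therefore improve as follows.

\begin{corollary}
Node-cost energy-efficient routing has an $O(\log^{\alpha+1}n/(\log\log n)^\alpha)$-approximation algorithm. Its single-sink case has an $O(\log n)$-approximation algorithm.
\end{corollary}

\subsection{Related Work}
The edge-capacitated problem is a special case of \mcnc. It was studied by Andrews, Antonakopoulos and Zhang~\cite{AAZ}. Antoniadis et al.~\cite{AIK} introduced hallucination and obtained an $(O(\log n),O(\log n))$ guarantee for it. They combine a Steiner forest with cut sparsification~\cite{Karger} and the flow-cut gap. Theorem~\ref{thm:path} below sharpens that step. For non-uniform energy functions, the known ratios depend polynomially on the cost parameters~\cite{EKLS,LLN}.

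In node-weighted buy-at-bulk design, a node may be bought with as much capacity as needed~\cite{CHKS}. Gholami and Hajiaghayi~\cite{GH} recently rounded its natural LP using centers at geometric scales and high-girth auxiliary graphs. These results bound total routing cost rather than the load of each node.

We borrow several techniques. The merging step uses spiders~\cite{KR}, analyzed against an LP in the spirit of~\cite{GMNS}, and a pessimistic estimator~\cite{Raghavan}. The links come from the barrier method of Batson, Spielman and Srivastava~\cite{BSS}. The first hallucination is analyzed like the sampling lemma of~\cite{KKT}. The second uses padded partitions~\cite{CKR,MN}, Rao's embedding~\cite{Rao}, local volume growth as in~\cite{KLMN}, and greedy spanners~\cite{ADDJS}. Its union bound resembles stable sample compression~\cite{BHMZ}. The hardness proof adapts the random-copy and high-girth reductions of Andrews~\cite{Andrews} and of Dinitz, Kortsarz and Raz~\cite{DKR}.

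\section{Building a Resilient Subgraph}\label{sec:res}
We may assume that $K$ exceeds a large absolute constant, adding isolated nodes if necessary. Put
\[
\theta=1/\ln K,\qquad A=\theta\ln n\ \ge1.
\]
For $K=n$ we have $A=1$. We write $[\,\cdot\,]$ for the indicator of a condition.

The LP chooses a value $x_v\in[0,1]$ for each node and a distribution $\mu_i$ on simple $s_i$--$t_i$ paths for each request. With $f_i(v)=\Pr_{P\sim\mu_i}[v\in P]$, it is
\[
\min\sum_vc_vx_v\qquad\text{subject to}\qquad f_i(v)\le x_v\ \ \forall i,v,\qquad\sum_id_if_i(v)\le x_v\ \ \forall v.
\]
Its arc-flow form can be solved in polynomial time, and gives distributions of polynomial support. If the value is zero, we buy the support and go directly to the final rounding in \S\ref{sec:single} or \S\ref{sec:wrap}. Otherwise we scale the costs so that the value is $1$.

For node weights $w$, write $w(S)=\sum_{v\in S}w_v$ and $w(f_i)=\sum_vw_vf_i(v)$. Then
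\begin{equation}\label{eq:lp}
c(f_i)\le1\quad\forall i,\qquad\qquad\sum_id_i\,c(f_i)\le1.
\end{equation}

\medskip\noindent{\bf Hallucination.}
Let $D=\sum_id_i\le K$. To \emph{hallucinate} is to make $N=\lceil D/\theta\rceil$ independent draws and buy the drawn paths. Each draw equals $(i,P)$ with probability $d_i\mu_i(P)/D$. By \eqref{eq:lp}, the expected cost is at most $1/\theta+1$. The \emph{weight} of a set of pairs $(i,P)$ is the sum of $d_i\mu_i(P)$ over the set.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(a)] Let $X_1,X_2,\ldots\in[0,w]$ be a finite random sequence in which the conditional means, given the past, always sum to at most $m$. Then $\Pr[\sum_sX_s\ge2m+wu]\le e^{-u}$ for all $u>0$.
\item[(b)] Before each draw of a hallucination, let some set of pairs be declared \emph{open}, depending on the earlier draws. For $z>0$, consider the event that the open weight is always at least $z$, but at most $z/(2\theta)$ draws are open. This event has probability at most $e^{-z/(8\theta)}$.
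\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the inequality $e^y\le1+2y$ on $[0,1]$ gives $\E\exp(\sum_sX_s/w)\le e^{2m/w}$. Now apply Markov's inequality.

For (b), we may assume $z\le D$. Let $X$ count the open draws, and let $I$ indicate that the open weight is always at least $z$. Then $\E[I\,2^{-X}]\le(1-z/(2D))^N\le e^{-z/(2\theta)}$. So the event has probability at most $e^{-(1-\ln2)z/(2\theta)}\le e^{-z/(8\theta)}$.
\end{proof}

\begin{definition}[Resilience]
A set $U\subseteq V$ is \emph{$\zeta$-resilient} if, for every $W\subseteq V$, the requests having no path in $G[U\setminus W]$ have total demand at most $\zeta|W|$.
\end{definition}

\begin{theorem}\label{thm:res}
There is a polynomial-time algorithm that, with probability at least $0.9$, finds an $O(A)$-resilient set of cost $O(\log K)$.
\end{theorem}

\noindent{\bf Roadmap.}
In \S\ref{sec:cluster} we cluster the terminals. Requests with expensive paths end up in few clusters, so in \S\ref{sec:link} we can afford $O(1)$ fractional paths per cluster. After this, most of the demand cut by a set $W$ lies in $O(A|W|/\theta)$ components. A hallucination reconnects those components in \S\ref{sec:boost}.

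\subsection{Clustering}\label{sec:cluster}
Let $r_i$ be the smallest $r$ with $\Pr_{P\sim\mu_i}[c(P)\le r]\ge1/2$. Then $\Pr[c(P)\ge r_i]\ge1/2$, and so $r_i\le2c(f_i)\le2$. Put $\rho_j=2^j/k$ for $0\le j\le J=\lceil\log_22k\rceil$. The \emph{class} of request $i$ is the least $j$ with $r_i\le\rho_j$. A terminal $a$ inherits $d_a,f_a,\mu_a,r_a$ and its class from its request. We orient the paths of $\mu_a$ to start at $a$.

\begin{theorem}\label{thm:cluster}
In polynomial time we can partition the terminals of each class $j$ into at most $N_j$ clusters, and give each cluster a \emph{hub} node. We can also give each terminal $a$ a connected set $Q_a$, its \emph{trail}, containing $a$ and the hub of its cluster. These satisfy:
\begin{enumerate}
\item[(i)] $\sum_j\rho_jN_j=O(\log K)$;
\item[(ii)] $c(\bigcup_aQ_a)=O(\log K)$;
\item[(iii)] $\sum_ad_a[v\in Q_a]=O(A)$ for every node $v$.
\end{enumerate}
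\end{theorem}

\noindent{\bf The algorithm.}
While the algorithm runs, a cluster may mix classes. It is \emph{light} if its terminals have total demand less than $\theta$. Initially every terminal $a$ is a cluster with hub $a$ and $Q_a=\{a\}$. For $j=0,1,\ldots,J$, round $j$ does the following.
\begin{enumerate}
\item If $j\ge1$, then while more than $24/\rho_j$ clusters are light, merge some of them by Lemma~\ref{lem:merge}.
\item Let $N_j$ be the current number of clusters. Record the cluster, hub and trail of each terminal of class $j$. Delete these terminals from their clusters, and discard empty clusters.
\end{enumerate}

\noindent{\bf Analysis.}
Call an undeleted terminal $a$ \emph{mobile} if the terminals of its cluster whose class is at least that of $a$ have total demand less than $\theta$. All terminals of a light cluster are mobile. The mobile terminals of any cluster have total demand less than $\theta$, as we see from the one of lowest class. A terminal never regains mobility, because the terminals counted for $a$ stay in its cluster as long as $a$ does.

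Each mobile terminal holds a reserve, which it can spend once on a heavily used hub. With $\eta=1/2500$, define
\begin{align*}
y_v&=\sum_ad_a[v\in Q_a]+34\sum_{a\text{ mobile}}d_a\big([v\in Q_a]+f_a(v)\big),\\
\Psi&=c\Big(\bigcup_aQ_a\Big)+\frac{34}{\theta}\sum_{a\text{ mobile}}d_a\,c(f_a)+\frac1\eta\ln\sum_{v\in V}e^{\eta y_v/\theta}.
\end{align*}
Deleting terminals does not increase $\Psi$. Here and in \S\ref{sec:link}, polynomial numerical precision suffices.

\begin{lemma}\label{lem:merge}
Suppose that more than $24/\rho_j$ clusters are light in round $j\ge1$. In polynomial time we can merge some $m\ge2$ of them, and extend their trails to a common hub, so that $\Psi$ rises by at most $103\,m\rho_j$.
\end{lemma}
\begin{proof}
Let $\rho=\rho_j/2$. Let $\ell_v$ be proportional to $e^{\eta y_v/\theta}$, with $\ell(V)=1$, and put
\[
\lambda(a)=c(f_a)+\ell(f_a)+\ell(Q_a).
\]
In each light cluster $C$, choose a terminal $a$ minimizing $\lambda(a)$, and call this minimum $\lambda(C)$. The \emph{walk} of $C$ follows a fixed simple path in $Q_a$ from the hub to $a$, and then a random path from $\mu_a$.

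We regard the walk as a sequence of \emph{steps}. A node $v$ in the first part is the step $(v,\mathrm{old})$, of length $\omega=\ell_v$. A node $v$ in the second part is the step $(v,\mathrm{new})$, of length $\omega=c_v+\ell_v$. Set $\hat x(v,\mathrm{old})=1$ and $\hat x(v,\mathrm{new})=x_v$. A step $u$ occurs at most once in a walk, and does so with probability at most $\hat x(u)$. Moreover $\sum_u\omega(u)\hat x(u)\le3$.

\emph{Choosing the hub.} Call an outcome of the walk \emph{good} if its length lies in $[\rho,4\lambda(C)]$. The terminal $a$ has class at least $j\ge1$, so $r_a>\rho$. Hence the length is at least $\rho$ with probability at least $1/2$. Its mean is at most $\lambda(C)$. By Markov's inequality, the walk is good with probability at least $1/4$.

Say that $C$ \emph{reaches} $u$ if $u$ lies on a good walk of $C$ and the preceding steps have total length less than $\rho$. Those steps form a \emph{leg} of $C$. Let $m(u)$ be the number of light clusters that reach $u$. On a good walk, the values $\min\{\omega(u),\rho\}$ of the steps that start before length $\rho$ sum to at least $\rho$. Taking expectations and summing over the light clusters gives
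\[
\sum_u\min\{\omega(u),\rho\}\,\hat x(u)\,m(u)>\frac{24}{\rho_j}\cdot\frac\rho4=3\ge\sum_u\omega(u)\hat x(u).
\]
So some step $u$ has $\min\{\omega(u),\rho\}\,m(u)>\omega(u)$. It follows that $m(u)\ge2$ and $\omega(u)<\rho\,m(u)$. We find $u$ by enumerating the polynomially many walks.

If the clusters reaching $u$ have total demand below $33\theta$, merge all of them. Otherwise merge a subcollection of total demand in $[33\theta,34\theta)$. In both cases the number $m$ of merged clusters is at least two. The new hub is the node of $u$. Each terminal adds the hub and its cluster's leg to its trail, which stays connected.

\emph{The change in $\Psi$.} Let $R$ be the set of terminals that lose mobility. Then $y_v$ changes by $y_v^+-y_v^-$, where $y_v^+$ is due to the growth of trails and
\[
y_v^-=34\sum_{a\in R}d_a\big([v\in Q_a]+f_a(v)\big),
\]
with $Q_a$ denoting the old trail. The merged demand is below $34\theta$, and less than $\theta$ of it stays mobile. Thus $y_v^+\le68\theta$ and $y_v^-\le2312\theta$. Away from the hub, each leg through $v$ contributes at most $35\theta$ to $y_v^+$.

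For $s,t\in[0,1]$ we have $e^{s-t}-1\le2s-t/2$. So the last term of $\Psi$ rises by at most $\theta^{-1}\sum_v\ell_v(2y_v^+-y_v^-/2)$. Only new steps add cost. Since each leg has length less than $\rho$, the rise in $\Psi$ is at most
\[
70\,m\rho+136\,\omega(u)-\frac{17}\theta\sum_{a\in R}d_a\lambda(a).
\]
In the first case $m=m(u)$, and this is at most $206\,m\rho=103\,m\rho_j$. In the second case $R$ has demand at least $32\theta$. Every terminal $a$ of a merged cluster $C$ has $\lambda(a)\ge\lambda(C)\ge\omega(u)/4$, because $u$ lies on a good walk of $C$. Hence the subtracted term is at least $136\,\omega(u)$, and the bound holds again.
\end{proof}

\noindent{\bf Completing the proof of Theorem~\ref{thm:cluster}.}
Let $D_j$ be the total demand of the terminals of class at least $j$. We have $N_0=2k$, and $N_j\le24/\rho_j+D_j/\theta$ for $j\ge1$. A terminal $a$ of class $j\ge1$ has $\rho_1+\dots+\rho_j\le4r_a\le8c(f_a)$. By \eqref{eq:lp}, $\sum_{j\ge1}\rho_jD_j\le16$. This proves (i).

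The values $m$ of the merges in round $j$ sum to at most $2N_{j-1}$. By Lemma~\ref{lem:merge} and (i), $\Psi$ rises by $O(\log K)$ in total. Initially $y_v=O(1)$ for all $v$, and the terminals cost at most $1$. So at all times
\[
\Psi\le\eta^{-1}\ln n+O(\log K).
\]
The last term of $\Psi$ is at least $\eta^{-1}\ln n$, which gives (ii). It is also at least $y_v/\theta$ for every $v$, which gives (iii). \qed

\subsection{Linking the Clusters}\label{sec:link}
View the requests of class $j$ as edges between the clusters of class $j$. For a set $Y$ of these clusters, let $d(\partial Y)$ be the demand of the requests with exactly one end in $Y$.

A \emph{link} for request $i$ is a set $P\cup Q_{s_i}\cup Q_{t_i}$, where $P$ is drawn from $\mu_i$ conditioned on $c(P)\le r_i$. This set is connected and contains both hubs. We treat it as an edge between the two clusters.

\begin{lemma}\label{lem:link}
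In polynomial time we can choose at most $4N_j$ links for each class $j$, and give them capacities, so that:
\begin{enumerate}
\item[(i)] for every set $Y$ of clusters of class $j$, the links leaving $Y$ have total capacity at least $\min\{\theta,d(\partial Y)\}$;
\item[(ii)] with probability at least $1-n^{-2}$, every node lies in links of total capacity $O(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We randomize the lower-barrier argument of~\cite{BSS}. Fix a class. Let $b_i$ be the signed incidence vector of request $i$, and let $L=\sum_id_ib_ib_i^T$ have rank $m\le N_j$. If $m=0$, no links are needed. Otherwise we work on the range of $L$, where the vectors $z_i=\sqrt{d_i}\,L^{-1/2}b_i$ satisfy $\sum_iz_iz_i^T=I$.

We maintain a positive definite matrix $M$ with $\tr M^{-1}\le1$, starting from $M=mI$. The eigenvalues $a_s$ of $M$ are at least $1$, so $B=M-I/2$ is positive definite. Let $a'_s=a_s-1/2$, and put
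\[
\Delta=\tr B^{-1}-\tr M^{-1}=\tfrac12\sum_s\frac1{a_sa'_s},\qquad g_i=\frac{z_i^TB^{-2}z_i}\Delta-z_i^TB^{-1}z_i.
\]
By Cauchy--Schwarz, $4\Delta^2\le\sum_s1/(a_s{a'_s}^2)$. Hence
\[
\tr B^{-2}=2\Delta+\tfrac12\sum_s\frac1{a_s{a'_s}^2}\ge2\Delta+2\Delta^2.
\]
Since $\tr B^{-1}\le1+\Delta$, we get $\sum_ig_i\ge1$.

Choose $i$ with probability proportional to $\max\{g_i,0\}$, and replace $M$ by $B+z_iz_i^T/g_i$. By the Sherman--Morrison formula, $\tr M^{-1}$ is unchanged. Draw a fresh link for $i$, with weight $w=d_i/(mg_i)$ and capacity $\min\{w,\theta\}$. Repeat this $4m$ times.

At the end, $M=-mI+\sum z_iz_i^T/g_i$ is positive definite, where the sum is over the steps. Thus $\sum w\,b_ib_i^T\succeq L$. Evaluating both sides on the indicator vector of $Y$ shows that the links leaving $Y$ weigh at least $d(\partial Y)$. Truncating the weights at $\theta$ gives (i).

In one step, request $i$ is chosen with probability at most $\max\{g_i,0\}$. It therefore receives expected weight at most $d_i/m$. For a node $v$, the conditional means of the capacity placed on $v$, over all steps and classes, sum to at most
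\[
4\sum_id_i\big(2f_i(v)+[v\in Q_{s_i}]+[v\in Q_{t_i}]\big)=O(A).
\]
Each step places at most $\theta$. Lemma~\ref{lem:tail}(a) with $u=3\ln n$ and a union bound give (ii).
\end{proof}

Let $U_0$ be the union of all trails and links. The path in a link of class $j$ costs at most $\rho_j$, so $c(U_0)=O(\log K)$. From now on we assume that the event in Lemma~\ref{lem:link}(ii) holds.

\begin{lemma}\label{lem:few}
For every $W\subseteq V$, we can declare requests of total demand $O(A|W|)$ \emph{exceptional}, and \emph{mark} $O(A|W|/\theta)$ components of $G[U_0\setminus W]$, with the following property. Every other request either has a path in $G[U_0\setminus W]$, or has both terminals in marked components.
\end{lemma}
\begin{proof}
A request is exceptional if one of its trails meets $W$. These requests have demand $O(A|W|)$ by Theorem~\ref{thm:cluster}(iii).

Call a link \emph{broken} if it meets $W$. The broken links have total capacity $O(A|W|)$. In each class, partition the clusters into the groups connected by unbroken links. Every link leaving a group is broken. Summing Lemma~\ref{lem:link}(i) over all groups $Y$ of all classes gives
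\[
\sum_Y\min\{\theta,d(\partial Y)\}=O(A|W|).
\]
If $d(\partial Y)<\theta$, declare the requests leaving $Y$ exceptional. There are $O(A|W|/\theta)$ other groups. The hubs of a group lie in one component of $G[U_0\setminus W]$, and for these other groups we mark that component. The only exception is a single cluster whose hub is in $W$, and all its requests are already exceptional.

A remaining request has both terminals connected to their hubs. Either its two clusters are in the same group, or both groups were marked.
\end{proof}

\subsection{Hallucinating to Obtain Resilience}\label{sec:boost}
Let $U_1$ be $U_0$ together with one hallucination. By Markov's inequality, $c(U_1)=O(\log K)$ with probability at least $0.95$. We show that $U_1$ is $O(A)$-resilient with high probability.

The case $W=\emptyset$ follows from Lemma~\ref{lem:few}. Fix $W\ne\emptyset$, and let the lemma mark at most $C_1A|W|/\theta$ components. Declare $(i,P)$ open if $i$ is not exceptional, $P$ avoids $W$, and the nodes bought so far contain no $s_i$--$t_i$ path avoiding $W$. An open draw joins two components that each contain a marked component. So at most $C_1A|W|/\theta$ draws are open.

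The open set only shrinks. Apply Lemma~\ref{lem:tail}(b) with $z=\max\{2C_1,24\}\,A|W|$. The final open weight is less than $z$, except with probability $n^{-3|W|}$. A union bound over all nonempty $W$ leaves failure probability at most $2n^{-2}$.

The demand that $W$ disconnects in $U_1$ is at most the sum of three terms: the exceptional demand, the final open weight, and $\sum_id_i\sum_{v\in W}f_i(v)\le|W|$. This sum is $O(A|W|)$, which proves Theorem~\ref{thm:res}. \qed

\section{Single-Sink Node-Capacitated Network Design}\label{sec:single}
Replace the sink $t$ by zero-cost, unit-capacity copies $t_1,\ldots,t_k$, each adjacent to all neighbors of $t$. Every \ssnc{} solution gives an LP solution of the resulting \mcnc{} instance. Theorem~\ref{thm:res} yields a $\zeta$-resilient set $U$ of cost $O(\log K)$, with $\zeta=O(A)$. Now identify the copies with $t$ again.

Every $W\subseteq V\setminus\{t\}$ separates at most $\zeta|W|$ demand from $t$ in $G[U]$. By the max-flow min-cut theorem, $G[U]$ supports a fractional flow of all demands to $t$ with node capacities $\zeta$.

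Dinitz, Garg and Goemans~\cite{DGG} convert any single-sink flow in a digraph, in polynomial time, to an unsplittable flow that adds at most the largest demand to each arc. We apply this after splitting each node into an arc. The congestion is at most $\zeta+1=O(\log n/\log K)$, which proves Theorem~\ref{thm:single}. \qed

\section{Multicommodity Node-Capacitated Network Design}\label{sec:multi}
Let $U_1$ be the set from Theorem~\ref{thm:res}, and let $U_2$ be $U_1$ together with a second, independent hallucination. We show that $G[U_2]$ supports a fractional routing of congestion $O(\log n/\log\log K)$. The algorithm finds such a routing by linear programming. So the objects in \S\ref{sec:tour} and \S\ref{sec:path} need not be computed.

\subsection{From Resilience to Tours}\label{sec:tour}
\begin{definition}[Tour System]
A \emph{tour system} in $U$ is a collection of walks in $G[U]$, called \emph{tours}. Each request $i$ is assigned two positions on one tour, and two \emph{access paths} in $G[U]$ from $s_i$ and $t_i$ to the nodes at these positions. Let $\acc_i(v)$ count the access paths of $i$ that contain $v$. The \emph{load} of $v$ is the number of visits of tours to $v$, plus $\sum_id_i\acc_i(v)$.
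\end{definition}

\begin{lemma}\label{lem:tour}
If $U$ is $\zeta$-resilient with $\zeta\ge1$, then some distribution on tour systems in $U$ gives every node expected load at most $7\zeta$.
\end{lemma}
\begin{proof}
For any lengths $\ell\ge0$, we construct a system with $\sum_v\ell_v\cdot\mathrm{load}(v)\le7\zeta\,\ell(V)$. The systems come from a finite family, so the lemma then follows from the minimax theorem.

Let $F$ be a minimum spanning forest of $G[U]$ for the edge weights $\max\{\ell_u,\ell_v\}$. By resilience with $W=\emptyset$, $F$ connects every request. Let $b_i$ be the largest node length on the $s_i$--$t_i$ path in $F$. Paths in $F$ minimize the largest edge weight. Hence $b_i>\tau$ implies that the set $\{v:\ell_v>\tau\}$ disconnects request $i$. Integrating over $\tau$ gives
\[
\sum_id_ib_i\le\zeta\,\ell(V).
\]

Root each tree of $F$. Let $z(u)$ be the length of a longest downward path starting at $u$. Each non-leaf node \emph{prefers} one child with the largest value of $z$. Cut the edge from $v$ to a non-preferred child $u$ whenever $z(u)<\ell_v$. The tours are Euler tours of the remaining subtrees.

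A node is visited once more than its number of remaining children. Charge the visit to $v$ caused by an uncut non-preferred child $u$ to $z(u)\ge\ell_v$. The paths that start at non-preferred children and then follow preferred children are disjoint, and they have lengths $z(u)$. So the tours have total length at most $3\ell(V)$.

For request $i$, follow $F$ upward from $s_i$ to the top node of the $s_i$--$t_i$ path. If no cut edge is met, use the access path $\{s_i\}$. Otherwise let $uv$ be the last cut edge met, with parent $v$, and use the path from $s_i$ to $v$. Its length is at most $z(u)+\ell_v\le2b_i$. Do the same for $t_i$. Both access paths end in the subtree containing the top node. The total is at most $(3+4\zeta)\ell(V)$.
\end{proof}

\subsection{Routing on a Hallucinated Path}\label{sec:path}
Let $\Lambda$ be a path graph with at most $2K$ vertices. Suppose that some of the requests are given two endpoints on $\Lambda$, and ignore the others. Each hallucinated draw of such a request creates a \emph{chord} between its endpoints. Give the edges of $\Lambda$ capacity $1$ and the chords capacity $\theta$.

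\begin{theorem}\label{thm:path}
With probability at least $1-K^{-2}$, these requests can be routed fractionally on $\Lambda$ and the chords with edge congestion $O(\log K/\log\log K)$.
\end{theorem}

\noindent{\bf Overview.}
By duality, we must bound the total distance of the requests under every length function. Where balls grow slowly, distances embed well into cut metrics, and it is enough that the sample preserves cuts. Balls can grow quickly at only a few scales, and there we use a spanner formed by the chords. The lengths may depend on the sample, so we first fix two events that do not mention them. Put
\[
\kappa=(\ln K)^{1/3},\qquad h=\lceil\ln(2K)/\ln\kappa\rceil=\Theta(\log K/\log\log K).
\]

\subsubsection{Two events}
The first event is that every $Y\subseteq V(\Lambda)$ satisfies
\begin{equation}\label{eq:cuts}
d(\partial Y)\le64\cdot\#\{\text{edges of $\Lambda$ leaving }Y\}+2\theta\cdot\#\{\text{chords leaving }Y\}.
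\end{equation}
At most $2(2K)^j$ sets cut exactly $j\ge1$ edges of $\Lambda$. Such a set can violate \eqref{eq:cuts} only if $d(\partial Y)>64j$. By Lemma~\ref{lem:tail}(b), it then does so with probability at most $K^{-8j}$. So the event fails with probability $O(K^{-7})$.

For the second event, halve $V(\Lambda)$ repeatedly to obtain a binary tree of intervals, of depth $O(\log K)$. A \emph{pattern} of size $p$ consists of three things:
\begin{itemize}
\item a partition of $V(\Lambda)$ into $p$ intervals of the tree, called \emph{pieces};
\item a grouping of consecutive pieces into \emph{blocks};
\item a choice of \emph{marked} blocks.
\end{itemize}
The partition corresponds to a binary tree with $p$ leaves. So there are at most $4^p2^p2^p=16^p$ patterns of size $p$.

A pattern and a bit string $\xi$ define a \emph{scan} of the draws. The scan maintains a graph $F$ on the marked blocks, initially without edges. A request is \emph{open} if its endpoints lie in marked blocks at distance more than $2h$ in $F$. When an open request is drawn, the scan reads the next bit of $\xi$, or $0$ if none remains. If the bit is $1$, it joins the two blocks in $F$.

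The second event is that every scan with at most $|\xi|$ open draws satisfies
\begin{equation}\label{eq:scan}
\text{total demand open at the end}\ \le\ 64\theta\,(p+|\xi|+\ln K).
\end{equation}
The open set only shrinks. By Lemma~\ref{lem:tail}(b), a given scan violates this statement with probability at most $e^{-8(p+|\xi|)}K^{-8}$. Summing over all patterns and strings gives at most $K^{-8}$. Assume from now on that both events hold.

\subsubsection{Lengths and scales}
Give nonnegative lengths to the edges and chords, and let $Z$ be the sum of capacity times length. By LP duality, it suffices to prove $\sum_id_i\dist(i)=O(h)Z$, where $\dist(i)$ is the distance between the endpoints of $i$.

Scale so that $Z=K^2$, and replace each length $z$ by $\lfloor z\rfloor+1$. The total capacity is at most $4K$, so now $Z\le2K^2$. Let $M$ be the power of two in $(2K^2,4K^2]$. Our goal is
\begin{equation}\label{eq:goal}
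\sum_id_i\dist(i)=O(hM).
\end{equation}
Subdivide $\Lambda$ into unit edges, and extend it at one end to the path $X=\{0,\ldots,M-1\}$. This leaves the distances between vertices of $\Lambda$ unchanged. Let $B(x,R)$ be the set of points of $X$ within distance $R$ of $x$, where chords may be used.

Let $H$ be the least power of two with $H\ge\max\{32,6h+2\}$. The \emph{scales} are the powers of two $R\in[H,M]$, and their number is $T=O(\log K)$. Request $i$ \emph{has scale} $R$ if $R<\dist(i)\le2R$. Requests with $\dist(i)\le H$ contribute at most $HK$ to \eqref{eq:goal}.

A point $x$ is \emph{fast at} $R$ if $|B(x,R)|>e^\kappa|B(x,R/8)|$. A request of scale $R$ is \emph{fast} if both its endpoints are fast at $R$. Otherwise it is \emph{slow}.

\subsubsection{Slow requests}
We use the following bound for the random partitions of~\cite{CKR}.

\begin{theorem}[Lemma 3.1 in \cite{MN}]\label{thm:mn}
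For every finite metric space and every $R>0$, there is a random partition into parts of diameter at most $R$ with the following property. For every point $x$ and every $0<t\le R/8$, the part containing $x$ contains $B(x,t)$ with probability at least $\big(|B(x,R/8)|/|B(x,R)|\big)^{16t/R}$.
\end{theorem}

\begin{lemma}\label{lem:slow}
The slow requests contribute $O(\kappa\sqrt T\,M)$ to \eqref{eq:goal}.
\end{lemma}
\begin{proof}
For each scale $R$, take such a partition of $X$, and let $C_R(x)$ be the part containing $x$. Give each part $C$ of each scale an independent uniform sign $\varepsilon_{R,C}$. Define
\[
\phi(x)=\sum_R\varepsilon_{R,C_R(x)}\cdot\min\{R,\ \dist(x,X\setminus C_R(x))\}.
\]
Given the partitions, each scale contributes at most two signs to $\phi(x)-\phi(y)$. Their coefficients have absolute value at most $\dist(x,y)$. Computing the second moment gives
\[
\E|\phi(x)-\phi(y)|\le\sqrt{2T}\,\dist(x,y).
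\]

Let a slow request of scale $R$ have endpoints $x$ and $y$, with $x$ not fast at $R$. They always lie in different parts at scale $R$. By Theorem~\ref{thm:mn} with $t=R/(16\kappa)$, the coefficient of $\varepsilon_{R,C_R(x)}$ is at least $t$ with probability at least $1/e$. Averaging over this one sign gives
\[
\E|\phi(x)-\phi(y)|\ge t/e\ge\dist(x,y)/(32e\kappa).
\]

Apply \eqref{eq:cuts} to the sets $\{x\in V(\Lambda):\phi(x)>\tau\}$, integrate over $\tau$, and take expectations. The right side is at most $64\sqrt{2T}\,M$. The left side is at least $1/(32e\kappa)$ times the contribution of the slow requests.
\end{proof}

\subsubsection{Fast requests}
\begin{lemma}\label{lem:fast}
The fast requests contribute $O(HM)$ to \eqref{eq:goal}.
\end{lemma}
\begin{proof}
For each scale $R$ we define one scan. Write $r=R/H$ throughout.

\emph{The pattern.} The \emph{span} of an interval is its length along $\Lambda$. The pieces are the maximal tree intervals of span at most $r$. Their number $p_R$ is one more than the number of tree intervals of span greater than $r$. The spans at each depth of the tree sum to at most $M$. Since $r$ runs over powers of two,
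\begin{equation}\label{eq:pieces}
\sum_Rr\,p_R=O(M\log K).
\end{equation}

Cut $X$ into \emph{cells} of $r$ consecutive points. A block consists of the pieces whose first vertex lies in a given cell. A block and its cell lie together in an interval of length less than $2r$. Mark a block if it contains a vertex that is fast at $R$, and let $n_R$ be the number of marked blocks.

A point $y$ in the cell of a marked block is within $2r\le R/16$ of a fast point. Hence $|B(y,2R)|>e^\kappa|B(y,R/16)|$. For fixed $y$, the sum over $R$ of $\ln\big(|B(y,2R)|/|B(y,R/16)|\big)$ telescopes to at most $5\ln M$. So $y$ is in the cell of a marked block at no more than $5\ln M/\kappa$ scales. Summing over $y$ gives
\begin{equation}\label{eq:marked}
\sum_Rr\,n_R\le5M\ln M/\kappa.
\end{equation}

\emph{The string.} Run the scan, using bit $1$ exactly when the open draw has a chord of length at most $r$. Let $\xi_R$ be the string of bits used. The graph $F$ has girth greater than $2h$. By the Moore bound (see~\cite{ADDJS,AHL}), it has at most $n_R^{1+1/h}+n_R\le2\kappa n_R$ edges. This bounds the number of ones in $\xi_R$. The zeros correspond to chords longer than $r$, and the chords have total length at most $M/\theta$. With \eqref{eq:marked}, we get
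\begin{equation}\label{eq:bits}
\sum_Rr\,|\xi_R|\le10M\ln M+2M/\theta=O(M\log K).
\end{equation}

\emph{The bound.} A fast request of scale $R$ has both endpoints in marked blocks. Suppose it is not open at the end. Then its endpoints are joined by a route through at most $2h$ chords of length at most $r$ and at most $2h+1$ blocks. This route has length at most $(6h+2)r\le R$, a contradiction.

So \eqref{eq:scan} bounds the demand of the fast requests of scale $R$. By \eqref{eq:pieces} and \eqref{eq:bits}, their total contribution is at most
\[
\sum_R2Hr\cdot64\theta\,(p_R+|\xi_R|+\ln K)=O(H\theta M\log K)=O(HM).\qedhere
\]
\end{proof}

We have $H=O(h)$ and $\kappa\sqrt T=O((\log K)^{5/6})=O(h)$. So Lemmas~\ref{lem:slow} and~\ref{lem:fast} give \eqref{eq:goal}, and Theorem~\ref{thm:path} follows.

\subsection{Wrapping Up}\label{sec:wrap}
Take the distribution on tour systems that Lemma~\ref{lem:tour} gives for $U_1$. It is independent of the second hallucination.

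Fix a system. On each tour that has a request, let $\Lambda$ be the path whose vertices are the distinct assigned positions, in order. Call the system \emph{good} if the conclusion of Theorem~\ref{thm:path} holds for all these tours. There are at most $k$ of them, so each system is good with probability at least $1-1/K$. By Markov's inequality, with probability at least $1-2/K$ the good systems make up at least half of the distribution.

A good system gives a fractional routing in $G[U_2]$. Each request uses its two access paths and the flow from Theorem~\ref{thm:path}. An edge of $\Lambda$ is realized by the corresponding part of the tour, so each visit of a tour serves at most two edges. The chord of a draw $(i,P)$ is realized by $P$ and the two access paths of $i$. Hence the flow through a node $v$ is at most
\[
O(h)\Big(\mathrm{load}(v)+\theta\sum_{\text{draws }(i,P)}\big([v\in P]+\acc_i(v)\big)\Big).
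\]

Average these routings over the good systems. Let $\overline{\acc}_i(v)$ be the mean of $\acc_i(v)$ over the whole distribution. The averaged flow through $v$ is at most
\[
O(h)\Big(A+\sum_{\text{draws }(i,P)}\theta\big([v\in P]+\overline{\acc}_i(v)\big)\Big).
\]
The terms of the last sum are independent and lie in $[0,3\theta]$. The sum has mean $O(A)$, because $\sum_id_if_i(v)\le1$ and $\sum_id_i\overline{\acc}_i(v)=O(A)$. By Lemma~\ref{lem:tail}(a), with probability at least $1-n^{-2}$ it is $O(A)$ for every $v$. So $G[U_2]$ supports a fractional routing of congestion $O(hA)=O(\log n/\log\log K)$, which we compute.

It remains to choose one path per request. We treat small and large demands separately.
\begin{itemize}
\item A request with $d_i<\theta$ samples a path from this fractional routing. By Lemma~\ref{lem:tail}(a), these requests have congestion $O(hA)+3\theta\ln n=O(hA)$ with high probability.
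\item A request with $d_i\ge\theta$ samples a path from $\mu_i$, and we buy that path. By \eqref{eq:lp}, the expected extra cost is at most $1/\theta$. Each node receives a sum of independent terms in $[0,1]$ with mean at most $1$. By the Chernoff bound, these requests have congestion $O(\log n/\log\log n)$ with high probability, as in~\cite{RT}.
\end{itemize}
With probability at least $1/2$, the cost is $O(\log K)$ times the LP value and the congestion is $O(\log n/\log\log K)$. Both properties can be checked, so repetition makes failure exponentially unlikely. This proves Theorem~\ref{thm:multi}. \qed

\section{Hardness of Approximation}
We now prove Theorem~\ref{thm:hard}. In this section the capacity is not scaled to one.

A \emph{label cover} instance consists of a bipartite graph with edge set $\mathcal E$, an alphabet $\Sigma$, and a relation $\Pi_e\subseteq\Sigma\times\Sigma$ for each edge. A labeling of the vertices satisfies $e$ if the pair of labels on $e$ lies in $\Pi_e$.

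\begin{theorem}[\cite{ALMSS,Raz}]
There is an $\epsilon_0>0$ such that, for every $u$, a 3SAT formula of size $s$ can be mapped in time $s^{O(u)}$ to a label cover instance with $|\Sigma|\le2^{O(u)}$ and the following properties. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most a $2^{-\epsilon_0u}$ fraction of them.
\end{theorem}

\noindent{\bf Construction.}
Take $u=\lceil C\log\log s\rceil$, with $C$ large in terms of $c$. Put
\[
Z=\max\{s,|\mathcal E|\},\qquad M=Z|\mathcal E|,\qquad Y=\lceil32|\Sigma|+12\ln M\rceil,\qquad k=MY,\qquad q=2Y.
\]
Make $Z\deg(w)$ \emph{copies} of each vertex $w$, so that each side has $M$ copies. Each copy has a \emph{port} of cost zero. The port is adjacent to $|\Sigma|$ \emph{label nodes} of cost one, one for each label. There are also $M$ \emph{relay} nodes of cost zero.

The $k$ requests have unit demand and are generated independently. Request $i$ picks a uniform edge $e$ and a uniform copy of each endpoint. Its terminals are the two ports. For each $(a,b)\in\Pi_e$ it picks a uniform relay. It creates edges from that relay to label $a$ of its left copy and to label $b$ of its right copy. Note that each of its two copies is uniform on its side.

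We have $n=Z^{\Theta(1)}=s^{O(\log\log s)}$. Let $\beta=\log^cn$. For large $C$ and $s$, we have $2^{-\epsilon_0u}\le1/(2048\beta^2)$.

\medskip\noindent{\bf Satisfiable formulas.}
Buy all zero-cost nodes, and the correct label node in every copy. This costs $2M$. Route each request through the relay it chose for its correct pair of labels. The load of every port, bought label node and relay is binomial with mean $Y$. By the Chernoff bound, all these loads are at most $q$ with probability $1-o(1)$.

\medskip\noindent{\bf Unsatisfiable formulas.}
Say that $U$ \emph{covers} a request if it contains label nodes of the request's two copies whose labels form a pair in $\Pi_e$.

\begin{lemma}\label{lem:cover}
With probability $1-o(1)$, no set of cost at most $2\beta M$ covers $k/2$ requests.
\end{lemma}
\begin{proof}
Fix a set of at most $2\beta M$ label nodes. Call a copy \emph{rich} if more than $16\beta$ of its label nodes are in the set. At most $M/8$ copies are rich, so a request picks a rich copy with probability at most $1/8$.

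Let $p$ be the probability that a request is covered and picks no rich copy. Label each vertex by choosing a uniform copy, and then a uniform label among those bought in that copy, if there are any. In expectation this satisfies at least a $p/(16\beta)^2$ fraction of the edges. Hence $p\le1/8$.

So the requests are covered independently, each with probability at most $1/4$. By Hoeffding's inequality, $k/2$ of them are covered with probability at most $e^{-k/8}\le e^{-4M|\Sigma|}$. There are at most $2^{2M|\Sigma|}$ sets of label nodes.
\end{proof}

Let $\Gamma$ be the graph on copies, relays and requests in which each request is adjacent to the copies and relays it picked. By the Chernoff bound, with probability $1-o(1)$ its degrees are at most $\Delta=2Y|\Sigma|^2$, which is poly-logarithmic in $s$. Put
\[
g=\lfloor\ln Z/(2\ln\Delta)\rfloor=\Omega(\log n/\log\log n).
\]
Call request $i$ \emph{separated} if its at most $|\Sigma|^2+2$ picks are pairwise at distance more than $g$ in $\Gamma-i$. In particular, they are distinct.

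Condition on the other requests and on the edge of $i$. The picks of $i$ are then independent, and each is uniform over at least $Z$ candidates. If $\Gamma-i$ has degrees at most $\Delta$, a ball of radius $g$ has at most $\Delta^{g+1}\le\Delta\sqrt Z$ vertices. So $i$ is separated with probability $1-o(1)$. By Markov's inequality, at least $5k/6$ requests are separated with probability $1-o(1)$.

\begin{lemma}\label{lem:long}
If request $i$ is separated and not covered by $U$, then every path for $i$ in $G[U]$ contains more than $g/4$ relays.
\end{lemma}
\begin{proof}
Suppose that a simple path for $i$ has at most $g/4$ relays. It then has at most $g/2$ edges incident to relays. Split the path into segments by removing the edges created by $i$.

Map each port and label node to its copy. An edge created by another request corresponds to two edges of $\Gamma-i$. So each segment maps to a walk of length at most $g$ in $\Gamma-i$ between picks of $i$. As $i$ is separated, this walk ends at the pick where it starts.

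The first segment therefore ends in the left copy. The path continues from a label node of that copy to a relay picked by $i$. The next segment starts and ends at this relay. So the path leaves the relay by the only other edge that $i$ created there, which leads to a label node of the right copy. These two label nodes cover $i$, a contradiction.
\end{proof}

\noindent{\bf Completing the proof of Theorem~\ref{thm:hard}.}
For an unsatisfiable formula, the following holds with probability $1-o(1)$. Every $U$ of cost at most $2\beta M$ leaves at least $k/3$ requests separated and uncovered. By Lemma~\ref{lem:long}, any routing in $G[U]$, split or not, puts total load at least $kg/12$ on the $M$ relays. Its congestion is at least $kg/(12Mq)=g/24$.

For a satisfiable formula, with probability $1-o(1)$ there is a solution of cost $2M$ and congestion one. So a $(\beta,\gamma)$ bicriteria approximation with $\gamma<g/24$ would decide 3SAT in randomized time $s^{O(\log\log s)}$. \qed

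\section{Conclusions}
In terms of the number of nodes, the best possible bicriteria guarantee for \mcnc{} is $(\Theta(\log n),\Theta(\log n/\log\log n))$, under the assumption of Theorem~\ref{thm:hard}. For \ssnc{} it is $(\Theta(\log n),\Theta(1))$.

Theorem~\ref{thm:multi} also attains cost factor $O(\log k)$, but its congestion then still depends on $n$. We have not obtained an $(O(\log k),O(\log k/\log\log k))$ guarantee when $n$ is superpolynomial in $k$. Our methods also do not address non-uniform capacities, since the union bound in \S\ref{sec:boost} needs every deleted node to account for a full unit of demand.

\end{document}
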